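\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\srch}{\textnormal{\textsc{Search}}}
\newcommand{\reach}{\textnormal{\textsc{Reach}}}
\newcommand{\augm}{\textnormal{\textsc{Augment}}}
\DeclareMathOperator{\rank}{rank}

\title{Incremental Directed Minimum Cut\\ by Reorienting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saranurak, Xie, and Zhou showed that a global minimum cut of an $n$-vertex directed graph can be maintained deterministically under $m$ edge insertions, until its size reaches $k$, in $O(km\log n)$ total time. We give a short, self-contained proof of this theorem.

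Our algorithm may reverse edges as long as all indegrees stay the same. It runs one search at a time and labels vertices instead of edges. It needs no auxiliary graph, cyclic scanning, or simultaneous augmentation, and it never repeats a search.
\end{abstract}

\section{Introduction}

How many edge failures can a growing directed network tolerate? The \emph{incremental directed minimum-cut} problem asks for the answer, and a cut that witnesses it, after every edge insertion.

Let $G=(V,E)$ be a directed graph on $n\ge2$ vertices. Parallel edges are allowed and loops are ignored. A \emph{global minimum cut} is a smallest set of the form $E(V\setminus X,X)$ with $\emptyset\ne X\subsetneq V$. We write $m$ for the number of edges after the last insertion and, as in~\cite{SXZ26}, take $m\ge n$.

For a static graph, Gabow~\cite{Gab95} finds a minimum cut, or shows that all cuts have at least $k$ edges, in deterministic $O(km\log n)$ time. Fleischmann, Li, Saranurak, and Wang~\cite{FLSW26} recently obtained randomized $m^{1+o(1)}$ time for every cut size. Under insertions, undirected minimum cut takes polylogarithmic amortized time~\cite{GHT18}. The first nontrivial incremental bound for directed graphs and general $k$ is due to Saranurak, Xie, and Zhou.

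\begin{theorem}[\cite{SXZ26}]\label{thm:main}
Let $G$ be an $n$-vertex directed graph that receives $m$ edge insertions, and let $k\ge1$. In $O(km\log n)$ total time, a deterministic algorithm can explicitly maintain a global minimum cut $C$ of $G$, or report that every cut has at least $k$ edges.

Along with $C$, it explicitly maintains a vertex set $S$ and states which of $E(V\setminus S,S)$ and $E(S,V\setminus S)$ is $C$.
\end{theorem}

Their proof develops Gabow's algorithm in full and then shows that its searches can be paused. Our contribution is a simpler algorithm and proof, which use no outside result. There are three changes.

\begin{enumerate}
\item \emph{Edges may be reversed.} Cut sizes depend only on the undirected graph and the indegrees. We pack arborescences in a reorientation of $G$ with the same indegrees. The optimality of the reported cut then takes a few lines.

\item \emph{The search labels vertices.} It remembers one edge per reached vertex and tests that edge against every tree. This replaces the auxiliary graph, cyclic scanning and its invariants, and the data structure for tree paths. Insertions do not disturb the labels, so we also avoid the second search that~\cite{SXZ26} uses to extract an augmenting path.

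\item \emph{Augmentations happen one at a time.} We always treat the smallest component. This replaces the rounds, the three conditions imposed on augmenting paths in~\cite{SXZ26}, and the proof that many such paths can be applied together. Each augmentation is a sequence of ordinary single-edge exchanges.
\end{enumerate}
Without insertions, the same argument proves Gabow's static $O(km\log n)$ bound.

\paragraph*{Related work and sources of ideas.}
The overall plan is Gabow's~\cite{Gab95}: add one tree per stage, and merge the components of the new forest by exchange chains that are local to a component. Our ranks adapt the rule of taking the deepest joining edge~\cite{Gab95,SXZ26}. Letting a failed search wait for insertions is the idea of~\cite{SXZ26}. The link between tree packings and orientations is classical (see~\cite{BF25}), and the pebble game of Streinu and Theran~\cite{ST09} builds tree decompositions by reversing edges. Growing one labeled subtree in each forest goes back to Roskind and Tarjan~\cite{RT85}. Blikstad, Mukhopadhyay, Nanongkai, and Tu~\cite{BMNT23} speed up matroid union by searching only from a basis of the unused elements; our use of one edge per vertex is similar in spirit.

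\section{Overview}

Choose a vertex $a$ once and for all, and write $\rho_G(X)$ for the set of edges of $G$ entering $X$. We call $\rho_G(X)$ a \emph{rooted cut} if $\emptyset\neq X\subseteq V\setminus\{a\}$.

\paragraph*{Reduction to rooted cuts.}
Depending on which side contains $a$, a cut of $G$ is a rooted cut either of $G$ or of the reverse graph $G^{\mathrm{rev}}$. It is therefore enough to maintain a minimum rooted cut in each of them.

\paragraph*{Stages.}
In stage $c$, a reorientation of $G$ contains $c$ edge-disjoint arborescences, so every rooted cut has at least $c$ edges. We grow one more arborescence from the empty forest by merging its components, which we call blocks.

\paragraph*{One merge.}
Take the smallest block $K$ that avoids $a$. From its root we grow a set $S\subseteq K$, aiming to make $S$ connected in every forest and entered by no unused edge. If this succeeds, exactly $c$ edges enter $S$, so we report $S$ and wait for an insertion. Otherwise we meet an edge entering $K$, and we move it to the growing forest. Its place is filled by an edge found earlier, whose place is filled by a still earlier edge, and so on back to the root.

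\paragraph*{Running time.}
A merge takes time linear in the size and total degree of $K$. Since $K$ is smallest, each vertex pays $O(\log n)$ times per stage.

\section{Preliminaries}

The words \emph{path}, \emph{subtree}, \emph{forest}, and \emph{component} disregard directions unless we say otherwise. For a forest $T$ and an edge $e$ whose ends are connected in $T$, let $P_T(e)$ be the path of $T$ between these ends. If $e\notin T$ and $g\in P_T(e)$, then $T-g+e$ is a forest whose components have the same vertex sets as those of $T$.

\paragraph*{Reorientations and branchings.}
A \emph{reorientation} of $G$ is a graph obtained by reversing some edges of $G$ so that every vertex keeps its indegree. A \emph{branching} is a forest on $V$ in which each tree is directed away from one of its vertices, called its \emph{root}. An \emph{arborescence} is a branching whose only root is $a$.

\begin{lemma}[Counting Entering Edges]\label{lem:count}
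Let $X\subseteq V$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $D$ is a reorientation of $G$, then $|\rho_D(X)|=|\rho_G(X)|$.
\item If $X$ is the vertex set of a subtree of a branching $T$, then $|\rho_T(X)|$ is $0$ if $X$ contains a root, and $1$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
In any directed graph, the number of edges entering $X$ is the sum of the indegrees in $X$ minus the number of edges inside $X$. In (a), both terms agree for $D$ and $G$. In (b), the second term is $|X|-1$, and the first is $|X|-1$ or $|X|$ according to whether $X$ contains a root.
\end{proof}

\section{The Incremental Algorithm}

Section~\ref{sec:framework} gives the invariants and the main loop for rooted cuts. Sections~\ref{sec:search} and~\ref{sec:augment} give its two subroutines, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\subsection{Smallest-First Framework}\label{sec:framework}

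In stage $c$ we keep a directed graph $D$ and edge-disjoint branchings $T_0,T_1,\dots,T_c$ of $D$. The remaining edges are \emph{free}, and $F_v$ is the set of free edges whose head in $D$ is $v$. Thus the sets $T_i$ and $F_v$ partition the edges; we call them \emph{classes}. A \emph{block} is the vertex set of a component of $T_0$. An edge is \emph{crossing} if its ends lie in different blocks. The invariants are as follows.
\begin{enumerate}[label=(I\arabic*)]
\item $D$ is a reorientation of $G$.
\item $T_1,\dots,T_c$ are arborescences, and $a$ is a root of the branching $T_0$.
\item For $i\ge1$, each crossing edge of $T_i$ has a number, its \emph{rank}. Along every path of $T_i$ that starts at $a$, the ranks of the crossing edges strictly increase.
\end{enumerate}

\begin{algorithm}[H]
\caption{Incremental minimum rooted cut}\label{alg:main}
$D\gets G$, with all edges free\;
\For{$c=0,1,\dots,k-1$}{
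  $T_0\gets\emptyset$\;
  Set the rank of each edge of $T_1,\dots,T_c$ to the depth of its head in its tree\;
  \While{there is more than one block}{
    $K\gets$ a block with the fewest vertices among those avoiding $a$\;
    $(f,v)\gets\srch(K)$\tcp*{reports cuts and receives insertions}
    $\augm(f,v)$\tcp*{merges $K$ with another block}
  }
  Rename $T_0$ as $T_{c+1}$\;
}
From now on, report that every rooted cut has at least $k$ edges\;
\end{algorithm}

\medskip
The invariants hold at the start of stage $0$. If they hold at the end of a stage, then $T_0$ is an arborescence, so they hold at the start of the next. Ranks are never recomputed within a stage.

\subsection{The Search}\label{sec:search}

Fix the chosen block $K$, and let $s$ be its root in $T_0$. A \emph{piece} of $T_i$ is the vertex set of a component of $T_i[K]$. The only piece of $T_0$ is $K$. For $i\ge1$, each piece is entered by exactly one edge of $T_i$, by Lemma~\ref{lem:count}(b). This edge comes from outside $K$, so it is crossing and has a rank.

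The procedure $\srch(K)$ keeps a list $S$ of vertices and, for $i=0,\dots,c$, a subtree $L_i$ of $T_i$. Each of them starts as the single vertex $s$. Vertices join the list through the following operation.
\begin{quote}
$\reach(y,g,v)$: if $y\notin S$, append $y$ to $S$ and set $e(y)\gets g$ and $p(y)\gets v$.
\end{quote}
As long as $S$ has an unscanned vertex, we take the first such vertex $v$ and \emph{scan} it in three steps.
\begin{enumerate}[label=(S\arabic*)]
\item \textbf{Compare pieces.} If $v$ and $s$ lie in different pieces of some $T_i$, consider the two edges of $T_i$ entering these pieces. Let $f$ be the one of larger rank, with ties broken arbitrarily, and return $(f,v)$.

\item \textbf{Walk.} For $i=0,\dots,c$, walk in $T_i$ from $v$ toward $s$, stopping at the first vertex of $L_i$ (possibly $v$ itself). Each time the walk moves along an edge $g$ to a vertex $y$, call $\reach(y,g,v)$. Then add the walked path to $L_i$.

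\item \textbf{Follow free edges.} For each $g=(y,v)\in F_v$, return $(g,v)$ if $y\notin K$, and call $\reach(y,g,v)$ otherwise.
\end{enumerate}
Whenever all vertices of $S$ have been scanned, we do the following instead.
\begin{enumerate}[label=(S\arabic*),start=4]
\item \textbf{Wait.} Report $S$ and receive the next insertion $g=(y,v)$. Add $g$ to $G$, and to $D$ as a free edge. If $v\in S$, treat $g$ as in (S3).
\end{enumerate}
The search does not change any $T_i$, and insertions preserve (I1)--(I3). Note that a returned edge always enters $K$.

\begin{lemma}[Search Labels]\label{lem:labels}
The following hold throughout the search.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $S\subseteq K$. For $y\in S\setminus\{s\}$, the edge $e(y)$ joins $y$ to an earlier vertex of $S$, and $p(y)$ also precedes $y$.
\item No edge is walked twice. If $g\in T_i$ is walked during the scan of $v$, then $v\ne s$, and $P_{T_i}(e(v))$ contains $g$ and uses only edges walked during or before that scan.
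\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $v$ passes (S1), then its walks stay in the pieces containing $s$, and hence in $K$. Steps (S3) and (S4) also add only vertices of $K$. In every call $\reach(y,g,v)$, both $v$ and the end of $g$ other than $y$ are already in $S$.

(b) The edges of $L_i$ are the edges of $T_i$ walked so far, and a new walk stops when it meets $L_i$. The scan of $s$ walks no edge. For $v\neq s$, the other end $u$ of $e(v)$ was scanned before $v$, so $u\in L_i$ when the walk from $v$ begins. Hence $P_{T_i}(e(v))$ is this walk followed by a path in $L_i$.
\end{proof}

\begin{lemma}[Reported Cuts Are Minimum]\label{lem:cut}
Whenever $S$ is reported in stage $c$, the set $\rho_G(S)$ is a minimum rooted cut of $G$ and has size $c$.
\end{lemma}
\begin{proof}
Every scanned vertex lies in every $L_i$, and every vertex of $L_i$ lies in $S$. So at this moment each $L_i$ has vertex set $S$. Since $s\in S$ and $a\notin S$, Lemma~\ref{lem:count}(b) shows that $T_0$ does not enter $S$ and that each of $T_1,\dots,T_c$ enters it once. By (S3) and (S4), no free edge enters $S$. Thus $|\rho_D(S)|=c$. Every rooted cut of $D$ contains an edge from each of the $c$ arborescences, so none is smaller. Lemma~\ref{lem:count}(a) transfers both facts to $G$.
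\end{proof}

\subsection{Augmentation}\label{sec:augment}

Suppose that the search returns $(f,v)$. Follow the pointers $p$ from $v$ back to $s$, and collect the labels on the way:
\[
v_0=v,\quad g_0=f,\qquad v_{j+1}=p(v_j),\quad g_{j+1}=e(v_j)\quad(0\le j<r),\qquad v_r=s.
\]
By Lemma~\ref{lem:labels}(a), the vertices $v_0,\dots,v_r$ occur in $S$ in reverse order. The edges $g_j$ are distinct, because $g_0$ is crossing, while $g_{j+1}$ lies inside $S$ and has $v_j$ as its later end. By construction, each $g_j$ is of one of three kinds:
\begin{itemize}[nosep]
\item the edge $f$, returned by (S1);
\item an edge walked during the scan of $v_j$;
\item an edge of $F_{v_j}$.
\end{itemize}
Steps (S1) and (S2) do nothing for $s$, so $g_r\in F_s$.

\begin{quote}
$\augm(f,v)$: move $g_0$ to $T_0$ and, for $0\le j<r$, move $g_{j+1}$ to the former class of $g_j$. Then direct the edges of each $F_w$ into $w$, direct $T_1,\dots,T_c$ away from $a$, and direct $T_0$ away from its former roots other than $s$.
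\end{quote}

\begin{lemma}[Augmentation]\label{lem:augment}
The procedure $\augm$ is well defined, preserves \textup{(I1)--(I3)}, and merges $K$ with another block. It reverses only edges with both ends in $K$.
\end{lemma}
\begin{proof}
For each $g_j$ that belonged to a forest $T_i$, the procedure makes the exchange $T_i\gets T_i-g_j+g_{j+1}$. We check these exchanges one by one in order of increasing $j$, and add $f$ to $T_0$ at the end.

\medskip\noindent\textbf{An edge returned by (S1).}
Here $j=0$ and $f\in T_i$ with $i\ge1$. The end of $g_1=e(v)$ other than $v$ passed (S1) earlier, so it lies in the piece of $s$. Hence $g_1$ joins the two pieces that were compared. Call them $A$ and $B$, where $f$ enters $A$ and $f'$ enters $B$, so that $\rank(f')\le\rank(f)$.

Let $Q$ be the path of $T_i$ from $a$ that ends with $f'$. By (I3), $Q$ avoids $f$. Deleting $f$ therefore cuts off $A$ from $a$, but not $B$, and so $T_i-f+g_1$ is a spanning tree.

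A path from $a$ changes only if it used $f$. Such a path now follows $Q$, moves inside $A\cup B$, and then continues as it did after leaving $A$. Ranks are at most $\rank(f')$ on the first part and exceed $\rank(f)$ on the last part, and the middle part has no crossing edge. Thus (I3) still holds.

\medskip\noindent\textbf{A walked edge.}
Let $g_j\in T_i$ have been walked during the scan of $v_j$, and let $P$ be the path $P_{T_i}(g_{j+1})$ as it was during the search. By Lemma~\ref{lem:labels}, $P$ contains $g_j$, lies inside $K$, and uses only edges walked during or before the scan of $v_j$. An edge $g_h$ with $h<j$ that has already been removed from $T_i$ is either crossing or was walked during the later scan of $v_h$. In both cases it is not on $P$.

So $P$ is still present, and the exchange merely replaces the tree on one piece by another tree on the same vertices. For $i=0$ this preserves the blocks. For $i\ge1$ it leaves a spanning tree in which paths from $a$ have changed only inside that piece, so (I3) still holds.

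\medskip\noindent\textbf{The merge.}
The edge $f$ enters $K$ from another block $K'$. Adding it to $T_0$ joins their trees into one, which we direct away from the root of $K'$. This gives (I2). Some edges stop being crossing, which cannot violate (I3). In all the steps above, forest edges not inside $K$ keep their direction.

\medskip\noindent\textbf{Indegrees.}
If $g_j\in F_{v_j}$ and $j<r$, then its replacement $e(v_j)$ lies inside $K$ and is incident with $v_j$, so it can be directed into $v_j$. The edge $g_r$ leaves $F_s$ with no replacement. Hence $|F_s|$ drops by one and every other $|F_w|$ is unchanged. In a branching, roots have indegree $0$ and all other vertices have indegree $1$. The only change of roots is that $s$ stops being a root of $T_0$, and this makes up for the loss in $F_s$. Thus (I1) holds.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
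\textbf{Runtime.}
Let $\deg(v)$ be the number of edges incident with $v$ in the final graph, and put $w(K)=\sum_{v\in K}(1+\deg(v))$. In stage $c$, every vertex of the chosen block $K$ has an entering edge in each of $T_1,\dots,T_c$. Hence
\[
(c+1)\,|K|\le w(K).
\]

Each vertex stores its block and its incident edges. Each edge stores its class, its rank, and its directions in $G$ and $D$. At the start of a search, we group the edges at each vertex of $K$ by forest and traverse each $T_i[K]$. In $O(w(K))$ time this finds the pieces, their entering edges, and the next edge toward $s$ from every vertex in the piece of $s$.

A scan of $v$ then takes $O(c+1+\deg(v))$ time, plus constant time per walked edge. No vertex is scanned twice and no edge is walked twice. The augmentation moves $r+1\le|K|$ edges. It then traverses each new $T_i[K]$ to direct every piece away from the head of its entering edge (which is $f$ for $T_0$), and it updates the block of each vertex of $K$. So a search, finished or not, and its augmentation cost $O(w(K))$, plus $O(1)$ per insertion received.

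The block $K$ merges either with the block of $a$, which is never chosen, or with a block of at least $|K|$ vertices. Each vertex therefore lies in the chosen block at most $1+\log_2n$ times per stage. The values $w(K)$ in a stage thus sum to $O((n+m)\log n)$. Setting the ranks takes $O(n+m)$ time, and keeping the blocks in a heap by size takes $O(n\log n)$ time. Over at most $k$ stages, the total is $O(km\log n)$.

\medskip\noindent\textbf{Correctness.}
Run Algorithm~\ref{alg:main} on $G$ and on $G^{\mathrm{rev}}$. Initially and after each insertion, let both copies proceed to their next report. The invariants hold by Lemma~\ref{lem:augment}. A copy waiting in stage $c<k$ holds a minimum rooted cut, of size $c$, by Lemma~\ref{lem:cut}. A copy that has finished holds $k$ edge-disjoint arborescences in a reorientation of its graph. By Lemma~\ref{lem:count}(a), all its rooted cuts have at least $k$ edges, and insertions keep this true.

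If both copies have finished, we report that every cut has at least $k$ edges. Otherwise we select a waiting copy with the smallest $c$, preferring $G$ in a tie. Its set $S$ gives a global minimum cut: $C=E(V\setminus S,S)$ for the copy on $G$, and $C=E(S,V\setminus S)$ for the copy on $G^{\mathrm{rev}}$.

\medskip\noindent\textbf{Explicit output.}
Each copy keeps a doubly linked list of the edges that enter $S$ in its input graph. Updating the list takes $O(1+\deg(y))$ time when a vertex $y$ joins $S$, and $O(1)$ time per insertion. It is cleared when the search ends. These costs fit in the bound for the search. The output mirrors $S$ and this list from the selected copy. The selection changes only when a stage ends, so at most $2k$ times, and each change costs $O(m)$.
\end{proof}

\end{document}
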